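\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\EQ}{\mathbf E}
\newcommand{\cG}{\mathcal G}
\newcommand{\TT}{\mathbb T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Eigenvalue fluctuations of random biregular bipartite graphs of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fluctuations of smooth linear eigenvalue statistics of a uniformly random biregular bipartite graph, with no restriction on the growth of the degrees or on their ratio. After an explicit centering, such a statistic is approximated by a weighted sum of independent Poisson variables, at a polynomial rate that is uniform in the degrees. This gives a central limit theorem whenever the larger degree diverges, up to edge density $1/2$, and a mesoscopic central limit theorem on polynomially small scales. Earlier results required subpolynomial degrees and analytic test functions. We also give an application to random regular hypergraphs.
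\end{abstract}
\maketitle

\section{Introduction}

\subsection{Eigenvalue fluctuations of random matrices and graphs}
Let $\Phi_0=1$ and $\Phi_k(x)=2T_k(x/2)$, where $T_k$ is the Chebyshev polynomial, and expand a test function on $[-2,2]$ as $f=\sum_k a_k\Phi_k$. For the Gaussian orthogonal ensemble, the centered statistic $\sum_if(\lambda_i)$ is asymptotically normal with variance $2\sum_kka_k^2$ \cite{Joh}. Analogous theorems hold for sample covariance matrices with bounded \cite{BS} or diverging \cite{CP} aspect ratio.

For random regular graphs, Dumitriu, Johnson, Pal and Paquette \cite{DJPP} and Johnson \cite{Jo} reduced the problem to counting short cycles. The limit is a sum of Poisson variables for fixed degree, and is Gaussian for slowly growing degree. Lee \cite{Lee} used this approach to reach mesoscopic scales much larger than $1/\log n$ at fixed degree. At the other extreme, Sah and Sawhney \cite{SS} proved normality of traces of powers when $\min(d,n-d)\ge n/\log n$.

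\subsection{Random biregular bipartite graphs}
Let $X$ be uniform among the $n\times m$ matrices with entries in $\{0,1\}$, row sums $d_1$ and column sums $d_2$. It encodes a random biregular bipartite graph with $N=nd_1=md_2$ edges and density $p=d_2/n$. Let $d_1d_2=\theta_1\ge\dots\ge\theta_n$ be the eigenvalues of $XX^\top$. Throughout, we assume
\begin{equation}\label{range}
n\le m,\qquad 2\le d_2\le n/2,\qquad d_1\ge3 .
\end{equation}
Transposition and complementation reduce every case to $n\le m$ and $p\le1/2$. The only cases then left out are $d_2\le1$, where the spectrum is deterministic, and $d_1=d_2=2$, where the graph is a union of cycles.

The closest earlier work is that of Dumitriu and Zhu \cite{DZ}. For fixed degrees and functions analytic in a large ellipse, they obtain a Poisson sum as the limit (Theorem 4.4 there). They obtain a Gaussian limit (Theorem 4.7) when $d_1d_2\to\infty$, $d_1d_2=n^{o(1)}$, either $d_1/d_2$ or $d_2$ is bounded, and $f$ is entire and satisfies two approximation conditions tied to the degrees. Their Poisson approximation covers cycles of length $O(\log n/\log(d_1d_2))$, which is the source of the restriction $d_1d_2=n^{o(1)}$. We know of no later extension of this range.

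\subsection{Main results}
We normalize the spectrum with effective degrees. For $l=1,2$, set
\[
D_1=\frac{N(1-p)}{n-1},\quad D_2=\frac{N(1-p)}{m-1},\quad q_l=D_l-1,\quad
\sigma=\sqrt{q_1q_2},\quad r=\frac{q_2}{\sigma},\quad s=\frac1\sigma .
\]
Let $\lambda_i=(\theta_i-q_1-q_2)/\sigma$, and define
\[
L_f=\sum_{i=2}^nf(\lambda_i)-(n-1)\int f\,d\mu,\qquad
d\mu=\frac{(1+rs)\sqrt{4-x^2}}{2\pi(1+r^2+rx)(1+s^2-sx)}\,\mathbf 1_{|x|<2}\,dx .
\]
The probability measure $\mu$ is the rescaled spectral law of the biregular tree, evaluated at the degrees $D_1,D_2$. Let $Z_j$, $j\ge2$, be independent Poisson variables with means $\sigma^{2j}/(2j)$, and put
\begin{equation}\label{Yf}
Y_f=\sum_{k\ge2}\frac{a_k}{\sigma^k}\Big(\sum_{j\mid k,\ j\ge2}2jZ_j-\sigma^{2k}+(2k-1)\sigma^2+(k-1)(q_1+q_2)\Big).
\end{equation}

\begin{theorem}\label{main}
There are absolute constants $K,n_0,C,c>0$ with the following property. Assume \eqref{range} and $n\ge n_0$. Let $f:\mathbb R\to\mathbb R$ be of class $C^K$ on $[-3,3]$, and let $\|f\|$ be its $C^K$ norm there. Then
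\[
\big|\E e^{\ii L_f}-\E e^{\ii Y_f}\big|\le C(1+\|f\|)^C\,e^{\Var Y_f}\,n^{-c}.
\]
\end{theorem}

No upper bound on $m$ or $d_1$ in terms of $n$ is needed. Write
\[
\mathfrak m(f)=\Big(2+\frac1{q_2}\Big)a_2+\sum_{k\ge1}a_{2k},\qquad
\mathfrak v(f)=2\sum_{k\ge2}ka_k^2 .
\]

\begin{cor}\label{limits}
Let $n\to\infty$ along any sequence satisfying \eqref{range}. In \textup{(1)} and \textup{(2)}, fix $f$ as in Theorem \ref{main}.
\begin{enumerate}
\item If $d_1,d_2$ are fixed, then $L_f$ converges in law to \eqref{Yf} with $q_l=d_l-1$.
\item If $d_1\to\infty$, then $L_f-\mathfrak m(f)$ converges in law to $N(0,\mathfrak v(f))$.
\item Fix $E\in(-2,2)$ and a real $h\in C_c^K(\mathbb R)$. Let $\eta\to0$ with $\eta\ge n^{-c'}$, where $c'>0$ is a small absolute constant. Whatever the degrees, $L_{h((\cdot-E)/\eta)}$ converges in law to a centered Gaussian of variance
$\frac1{2\pi^2}\iint\big(\frac{h(x)-h(y)}{x-y}\big)^2dx\,dy$.
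\end{enumerate}
\end{cor}

Joint convergence for several test functions follows by linearity. The constants $K$ and $c$ are not optimized. In particular, we do not reach the minimal regularity $\mathfrak v(f)<\infty$, or all mesoscopic scales.

\begin{remark}
The statements in \cite{DZ} are centered at $d_1$, while ours are centered near $d_1+d_2-2$ for fixed degrees. The shift is needed when $d_2\ge3$. Indeed $\tr(XX^\top-d_1I)^3\ge N(d_2-1)(d_2-2)$, so the unshifted statistic of $\Phi_3$ has order $n$. From \cite{DZ} we use only the subgraph estimates in Proposition \ref{cycles}, which this does not affect.
\end{remark}

The proof applies switchings to the resolvent, an idea developed for regular graphs in \cite{BHY,BHKY,He}. It leads to a differential equation for the characteristic function, as in \cite{LP}. Uniformity in the density and the aspect ratio comes from resampling two rows or two columns, an operation used by Cook \cite{Cook} for singularity problems. For small degrees we adapt the hyperbolic convexity argument of Froese, Hasler and Spitzer \cite{FHS}. We then show that the differential equation does not depend on $n$, which turns the qualitative Poisson limit into a polynomial rate.

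\subsection{Organization of the paper}
Section \ref{sec:sw} introduces switchings. Section \ref{sec:res} proves concentration of resolvent entries, and Section \ref{sec:loop} derives the loop equation. Section \ref{sec:fl} proves the main results. Section \ref{sec:hyp} treats hypergraphs.

\section{Switchings}\label{sec:sw}

We write $C,c$ for positive absolute constants. For $n\ge n_0$ we have $d_l/4\le q_l\le d_l$, $r\le1$ and $\sigma^2\ge3/2$. Put
\[
\epsilon=q_1^{-1/2},\qquad \delta=\min(n,d_1)^{-1/8},\qquad \bar\sigma=\sqrt{(d_1-1)(d_2-1)},
\]
so that $\epsilon^2=rs$ and $s\le C\epsilon\le C\delta^4$. Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp\subset\mathbb R^n$, and set
\[
\mathring X=\Pi X=(X_{ia}-p),\qquad W=\mathring X\mathring X^\top,\qquad H=(W-D_1\Pi)/\sigma .
\]
The diagonal of $H$ vanishes. We write $\langle A\rangle=\tr A/(n-1)$ and $A_{uv}=u^\top Av$. Column $a$ of $X$ is $x_a$, and $i\in a$ means $X_{ia}=1$.

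\subsection{Cycles and codegrees}

\begin{prop}[{\cite[Lemma 2.3 and Theorem 2.10]{DZ}}]\label{cycles}
If $d_1\le n^{1/3}$, a given subgraph of $K_{n,m}$ with minimum degree at least two and $e\le2n^{1/10}$ edges is present with probability at most $C(\bar\sigma^2/nm)^{e/2}$. For fixed degrees, the numbers of $2j$-cycles, $j\ge2$, converge jointly to independent Poisson variables with means $\bar\sigma^{2j}/(2j)$.
\end{prop}

For rows $i\ne j$, let $c_{ij}=(XX^\top)_{ij}$ and $h_1=d_1-c_{ij}$. Given all other rows, the difference of rows $i$ and $j$ is a uniform balanced sign vector on a known set of $2h_1$ columns. Define $h_2=d_2-(X^\top X)_{ab}$ for columns $a\neq b$, which can be resampled in the same way. The average of $h_l$ over all pairs is $D_l$ for every $X$. Put $\dot h_l=h_l-D_l$ and $\bar c_l=d_l-D_l\le pd_l$. Note that $\dot h_1=-\sigma H_{ij}$.

\begin{lemma}\label{codeg}
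Let $\omega=\sum_aX_{ia}X_{ja}x_a$. Then
\begin{gather*}
\E\dot h_l^2\le\bar c_l,\qquad \E\dot h_l^2(\dot h_l+1)^2\le C\bar c_l^2,\\
\E\langle H^2\rangle\le1+C/d_1+C/n,\qquad \E|\Pi\omega|^4\le C\,\E(c_{ij}^4+d_2^2c_{ij}^2).
\end{gather*}
\end{lemma}

\begin{proof}
We prove the first two bounds for rows; columns are identical. Resample rows $j,j'\ne i$, and let $2h$ be the number of signs. Then $c_{ij}-c_{ij'}$ is a sum of $k\le c_{ij}+c_{ij'}$ of these signs. Its conditional variance is $k(2h-k)/(2h-1)\le k$. Since $\sum_{j\ne i}c_{ij}$ is constant, $c_{ij}$ and $c_{ij'}$ have nonpositive covariance. Hence
\[
\Var c_{ij}\le\tfrac12\E(c_{ij}-c_{ij'})^2\le\bar c_1,\qquad \E k(k-1)\le4\bar c_1^2 .
\]
The function $\phi(x)=(x^4-x^2)_+$ is convex. Replacing sampling without replacement by independent sampling increases convex expectations of the sum \cite[Theorem 4]{Ho}. Together with Jensen's inequality, this gives
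\[
\E\phi(c_{ij}-\bar c_1)\le\E\phi(c_{ij}-c_{ij'})\le3\,\E k(k-1)\le12\bar c_1^2 .
\]
For $x=c_{ij}-\bar c_1$ we have $x^2(x-1)^2\le3\phi(x)$ unless $-2<x<1$. In that interval $x^2(x-1)^2\le C\bar c_1^2$: this is clear if $\bar c_1\ge1/2$, and otherwise $c_{ij}\in\{0,1\}$. The second bound follows.

The average of $k$ over $i\ne j,j'$ is $2hp'$, where $p'=(d_2-1)/(n-2)$. By concavity and $4h^2/(2h-1)\le2h+2$,
\[
\Var c_{ij}\le(D_1+1)p'(1-p')\le(D_1+1)(nq_2+1)/(n-2)^2 .
\]
This is the third bound, since $\E\langle H^2\rangle=n\Var c_{ij}/\sigma^2$.

Finally, choose a uniform maximal matching of the rows other than $i,j$. Then $|\Pi\omega|^2$ is at most $2c_{ij}^2$ plus the mean of $\sum(\omega_l-\omega_{l'})^2$, where the sum is over matched pairs. Resample all matched pairs. Each summand has conditional $L^2$ norm at most $\sqrt3(\omega_l+\omega_{l'})$, and these bounds sum to at most $\sqrt3d_2c_{ij}$. Minkowski's inequality finishes the proof.
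\end{proof}

In particular $\E\dot h_l^4\le C(\bar c_l^2+\bar c_l)$, and
\begin{equation}\label{mom}
\E(\dot h_l/D_l)^2\le C/n,\qquad \E H_{ij}^2\le C/n,\qquad \E H_{ij}^4\le C\delta^8/n .
\end{equation}

\subsection{The switching measure}
A \emph{switching} is a tuple $(X,i,j,a,b)$ with $X_{ia}=X_{jb}=1$ and $X_{ib}=X_{ja}=0$. It produces $X'=X-(e_i-e_j)(e_a-e_b)^\top$. Let $\mathbb Q$ be the uniform law on switchings. Write $\EQ$ for its expectation and $\|\cdot\|_2$ for its $L^2$ norm. The involution
\[
(X,i,j,a,b)\mapsto(X',j,i,a,b)
\]
preserves $\mathbb Q$. Let $U^*$ be the composition of a function $U$ with it, and put $\nabla U=U^*-U$. We use three facts.

\begin{itemize}
\item[(Q1)] Every $X$ has $\sum_{i\ne j}h_1^2\ge N^2/4$ switchings. So $\mathbb Q$ is at most $4$ times the law of $X$ with two independent uniform edges.
\item[(Q2)] The laws of $(X,i,j)$, $(X,a,b)$ and $(X,i,j,a)$ have densities $h_1^2/\E h_1^2$, $h_2^2/\E h_2^2$ and $h_1D_1/\E h_1^2$ with respect to the uniform laws. The last uniform law is on $i\in a$, $j\notin a$. These densities are bounded above. By \eqref{mom}, they are bounded below outside a set of probability $C/n$. So the two $L^2$ norms of a function $U$ are comparable, up to an additive error $C\sup|U|\,n^{-1/2}$.
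\item[(Q3)] If $U(X,i,j)$ changes sign when rows $i,j$ of $X$ are exchanged, then
\[
\|U\|_2\le\sqrt{d_1}\,\|U(X',i,j)-U(X,i,j)\|_2 .
\]
The same holds for columns, with $d_2$ in place of $d_1$.
\end{itemize}
For (Q3), condition on $i,j$ and the other rows. The signs are still uniform under $\mathbb Q$, so $U$ has mean zero. The chain that exchanges each pair of opposite signs at rate one has spectral gap $2h_1$ \cite{DS}, and its Poincar\'e inequality gives the claim.

\section{Resolvent estimates}\label{sec:res}

\subsection{Small degrees}\label{sec:small}
Let $\mathcal A$ be the adjacency matrix and $\cG=(\mathcal A-\zeta)^{-1}$, with $\Im\zeta>0$. Fix $T\ge d_1+|\zeta|+1/\Im\zeta$. In this subsection, $\lesssim$ and $O(\cdot)$ hide a factor $T^C$. Let $\cG_e$ be the $2\times2$ block of $\cG$ at an edge $e$.

Let $\cG^\TT$ be the resolvent of the $(d_1,d_2)$-biregular tree. Deleting an edge leaves two branches. Their resolvent entries $\xi_1,\xi_2$ at the roots satisfy
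\begin{equation}\label{tree}
-\frac1{\xi_1}=\zeta+(d_1-1)\xi_2,\quad -\frac1{\xi_2}=\zeta+(d_2-1)\xi_1,\quad
(\cG^\TT_e)^{-1}=\begin{pmatrix}1/\xi_1&1\\1&1/\xi_2\end{pmatrix}.
\end{equation}
Taking imaginary parts gives $|\xi_1\xi_2|<1/\bar\sigma$. For vertices $o,y$ of the graph, $\cG^\TT_{oy}$ denotes the tree entry for vertices of the same types at the same distance. It is zero if the distance is infinite.

\begin{lemma}\label{small}
For a uniform edge $e$ and any vertex $o$,
\[
\E\|\cG_e-\cG_e^\TT\|^2\lesssim n^{-1},\qquad \E\max_y|\cG_{oy}-\cG^\TT_{oy}|\lesssim n^{-1/20}.
\]
\end{lemma}

\begin{proof}
We may assume $d_1\le n^{1/3}$, as otherwise $n\lesssim1$. A superscript lists deleted vertices, and entries at a deleted vertex are zero. Every such resolvent has norm $O(1)$ and imaginary part at least $\Im\zeta/(d_1+|\zeta|)^2$. We use the Schur identities
\begin{gather*}
\cG^{(v)}_{xy}=\cG_{xy}-\frac{\cG_{xv}\cG_{vy}}{\cG_{vv}},\qquad
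-\frac1{\cG_{xx}}=\zeta+\sum_{w,w'\sim x}\cG^{(x)}_{ww'},\\
\cG_{xy}=\cG_{xx}\Big(\mathbf 1_{x=y}-\sum_{w\sim x}\cG^{(x)}_{wy}\Big).
\end{gather*}

(a) \emph{Overlaps.} Let $o_x$ be the maximum of $|\cG^{(x)}_{wy}\cG^{(x)}_{w'y}|$ over all $y$ and distinct neighbors $w,w'$ of $x$. We claim that $\E o_x^2\lesssim1/n$.

For rows $i\ne j$, let $M$ be the maximum of $|\cG_{xy}\cG_{x'y}|$ over all $y$, with $x$ within distance one of $i$ and $x'$ within distance one of $j$. Rows of $\cG$ have $\ell^2$ norm $O(1)$, so averaging over $j$ gives $\E M^2\lesssim1/n$. Taking $y=x'$ shows $|\cG_{xx'}|\lesssim M$.

Outside an event of probability $O(1/n)$ we have $c_{ij}=0$. For $a\sim i$ and $b\sim j$, the first Schur identity then gives
\[
\cG^{(ij)}_{ay}=\cG^{(i)}_{ay}+O(M),\qquad |\cG^{(ij)}_{ay}\cG^{(ij)}_{by}|\lesssim M .
\]
Resampling rows $i,j$ fixes $\cG^{(ij)}$. It separates any two of their $2d_1$ neighbors with probability at least $1/2$. So the second bound extends in mean square to all pairs of these neighbors, and the first bound yields the claim. Columns are treated in the same way.

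(b) \emph{Stability.} Taking $y=w'$ gives $|\cG^{(x)}_{ww'}|\lesssim o_x$. Hence, for $v\sim x$,
\[
-1/\cG^{(v)}_{xx}=\zeta+\sum_{w\sim x,\,w\ne v}\cG^{(x)}_{ww}+E,\qquad E=O(o_x).
\]
Let $\xi_x$ be $\xi_1$ or $\xi_2$ according to the type of $x$, and put $\phi_{vx}=|\cG^{(v)}_{xx}-\xi_x|^2/(\Im\cG^{(v)}_{xx}\,\Im\xi_x)$. This expression is unchanged when both arguments are replaced by their negative reciprocals. If $|E|\le\Im\zeta/2$, the Cauchy--Schwarz inequality gives
\[
\phi_{vx}\le\frac{\Im\xi_v\sum_{w\ne v}\phi_{xw}+2|E|^2/\Im\zeta}{\Im\zeta+(\deg x-1)\Im\xi_v}
\le(1-T^{-C})\avg_{w\sim x,\,w\ne v}\phi_{xw}+O(o_x^2).
\]
Otherwise $\phi_{vx}\lesssim1\lesssim o_x^2$. Averaging over directed edges shows $\E\avg\phi\lesssim1/n$. The last two Schur identities now give the first assertion.

(c) \emph{Distant entries.} Let $k_n$ be the largest integer with $\bar\sigma^{k_n}\le n^{1/8}$. By Proposition \ref{cycles}, the ball of radius $k_n$ about $o$ is a tree except with probability $O(\bar\sigma^{3k_n}/n)$. Let $\varepsilon$ be the maximum of
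\[
\sqrt{o_x}+|\cG_{xx}-\cG^\TT_{xx}|+|\cG^{(v)}_{xx}-\xi_x|
\]
over $x$ in the ball and $v\sim x$. Bounding the maximum by the sum and averaging over $o$ gives $\E\varepsilon\lesssim n^{1/8-1/4}$.

Fix $y$. Put $\psi_o=\cG_{oy}$, and $\psi_x=\cG^{(v)}_{xy}$ if $x$ has parent $v$. At interior vertices of the ball,
\[
\psi_x=\xi_x\Big(\mathbf 1_{x=y}-\sum_{w\text{ child of }x}\psi_w\Big)+O(\varepsilon),
\]
with $\cG^\TT_{oo}$ in place of $\xi_x$ at the root. By the definition of $o_x$, at most one child has $|\psi_w|>\varepsilon$. Suppose $x$ has depth $k$ and $y$ is not in its subtree. Following the largest child at each step gives $|\psi_x|\lesssim\bar\sigma^{-(k_n-k)/2}+\varepsilon$. This covers $y$ outside the ball. For $y$ inside, expand along the path from $o$ to $y$ and apply this bound to the side branches. In both cases
\[
|\cG_{oy}-\cG^\TT_{oy}|\lesssim(k_n+1)\bar\sigma^{-k_n/2}+\varepsilon .\qedhere
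\]
\end{proof}

\subsection{Arbitrary degrees}
Let $z\notin\mathbb R$ and $Q=2+|z|+1/|\Im z|$. Until the end of Section \ref{sec:loop}, $\lesssim$ and $O(\cdot)$ hide a factor $Q^C$ and \emph{no dependence on the degrees}. Write $z=t+1/t$ with $|t|<1$. Then $1/|t|$ and $1/(1-|t|)$ are $O(1)$. Put
\[
\theta=q_1+q_2+\sigma z,\qquad G=\sigma(W-\theta)^{-1}\Pi,\qquad\text{so that}\quad GH=\Pi+(z+r-s)G .
\]
Define
\[
g=\langle G\rangle,\qquad \varrho=\frac{q_1}{D_1}\langle GH\rangle,\qquad \gamma=\frac{\langle GW\rangle}{D_1}=g+r\varrho .
\]
Both $\varrho$ and $\gamma$ are affine functions of $g$. The Stieltjes transform $g_0$ of $\mu$, and the corresponding values of $\varrho$ and $\gamma$, are
\[
g_0=-\frac t{(1+rt)(1-st)},\qquad \varrho_0=tg_0,\qquad \gamma_0=-\frac t{1-st}.
\]
Let $P(g)=\varrho+g(g+(r-s)\varrho)-\epsilon^2\varrho^2=\varrho+\gamma(g-s\varrho)$. Its roots are $g_0$ and the same expression with $1/t$ in place of $t$. Comparing values at $\gamma=0$ gives
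\begin{equation}\label{factor}
P(g)=\frac{q_1}{D_1}\Big(\frac1t-s\Big)\big(1+(t-s)\gamma\big)(g-g_0),\qquad P'(g_0)=\frac{q_1}{D_1}\Big(\frac1t-t\Big).
\end{equation}
Now $\gamma$ is the Stieltjes transform of a probability measure. For $\Im z>0$ we therefore have $\Im(1/\gamma)\le-\Im z$, and also $\Im t<0$. Hence $|1+(t-s)\gamma|\ge\max(|\gamma\,\Im z|,1-2|\gamma|)$, and
\begin{equation}\label{stab}
|g-g_0|\lesssim|P(g)| .
\end{equation}

For a switching, define
\[
\alpha=\frac{x_a-e_i}{\sqrt{q_2}},\quad \beta=\frac{x_b-e_j}{\sqrt{q_2}},\quad
u=\frac{e_i-e_j}{\sqrt2},\quad v=\frac{e_a-e_b}{\sqrt2},\quad w=\frac{\alpha-\beta}{\sqrt2}.
\]
These vectors have bounded norm, and $H'=H-2\epsilon(uw^\top+wu^\top)$. The involution fixes $\alpha,\beta$ and reverses $u$. Set
\[
(\sA,\sB,\sC)=(G_{uu},G_{uw},G_{ww}),\qquad
(\sA_0,\sB_0,\sC_0)=(g_0,\ \epsilon\varrho_0,\ g_0+(r-s)\varrho_0).
\]
A dot denotes a deviation, as in $\dot\sA=\sA-\sA_0$. The resolvent identity gives
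\begin{equation}\label{basic}
\sB+\sB^*+2\epsilon(\sA^*\sC-\sB^*\sB)=0 .
\end{equation}
The values $\sA_0,\sB_0,\sC_0$ satisfy the same equation, because $P(g_0)=0$.

Let $\Gamma,\Gamma'$ be the matrices of the bilinear forms $G,G'$ on $(e_i,e_j,\alpha,\beta)$. With $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, put
\[
\Gamma_0=\begin{pmatrix}\sA_0I&\sB_0I\\\sB_0I&\sC_0I\end{pmatrix},\quad
\Gamma_0'=\begin{pmatrix}\sA_0I&\sB_0J\\\sB_0J&\sC_0I\end{pmatrix},\quad
E=\begin{pmatrix}0&I-J\\I-J&0\end{pmatrix}.
\]
Let $\Delta=\Gamma-\Gamma_0$ and $\Delta'=\Gamma'-\Gamma_0'$. Then $\Delta'$ is $\Delta^*$ with $i$ and $j$ exchanged. The resolvent identity and $P(g_0)=0$ give
\begin{equation}\label{Delta}
\Delta'-\Delta=\epsilon(\Gamma'E\Gamma-\Gamma_0'E\Gamma_0).
\end{equation}
We also have
\begin{equation}\label{entries}
\begin{aligned}
(GX)_{ia}&=\gamma_0+\Delta_{ii}+\sqrt{q_2}\,\Delta_{i\alpha},\\
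(X^\top GX)_{aa}&=D_2\gamma_0+\Delta_{ii}+2\sqrt{q_2}\,\Delta_{i\alpha}+q_2\Delta_{\alpha\alpha}.
\end{aligned}
\end{equation}
Finally, $\sqrt{q_2}\,w=Xv-u$ and $\EQ[v\mid X,i,j]=X^\top u/h_1$. Therefore
\begin{equation}\label{condB}
\EQ[\sB\mid X,i,j]=\epsilon\frac{q_1}{h_1}\big((GH)_{uu}-H_{uu}\sA\big).
\end{equation}

\begin{prop}\label{conc}
Under \eqref{range}, $\|\Delta\|_2+\|g-g_0\|_2\lesssim n^{-1/2}$.
\end{prop}

\begin{proof}
By (Q2) and averaging over $i$, $\|g-g_0\|_2\lesssim\|\Delta\|_2+n^{-1/2}$. So it suffices to bound $\Delta$.

By \eqref{mom}, $\E\tr W^2\le Cnd_1^2$. The expected squared Hilbert--Schmidt norms of $G$, $GX$ and $X^\top GX$ are thus $O(n)$, $O(N)$ and $O(nd_1^2)$. By (Q1),
\begin{equation}\label{ward}
\|\Delta_{ij}\|_2+\|\Delta_{i\beta}\|_2+\|\Delta_{j\alpha}\|_2+\|\Delta_{\alpha\beta}\|_2\lesssim n^{-1/2}.
\end{equation}

Put $\kappa=n^{-1/2}+\epsilon\|\Delta\|_2$. We show that $\|\Delta\|_2\lesssim\kappa$; all errors below are in $L^2$. Since $\Delta'_{i\alpha}$ has the law of $\Delta_{j\alpha}$, \eqref{Delta} and \eqref{ward} show that the off-diagonal $2\times2$ blocks of $\Delta$ and $\Delta'$ are $O(\kappa)$. Each term in a diagonal block of $\Gamma'E\Gamma$ contains a factor from an off-diagonal block, and $\sB_0=O(\epsilon)$. So the diagonal blocks of $\Delta'-\Delta$ are $O(\epsilon\kappa)$.

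Now (Q3) gives $G_{ii}-G_{jj}=O(\kappa)$. By \eqref{entries}, a switching then changes $(X^\top GX)_{aa}/q_2$ by $O(\kappa/\sqrt{q_2})$. Apply (Q3) to columns, and average over $j$ and $b$ using (Q2). This yields
\begin{equation}\label{diag}
G_{ii}=g+O(\kappa),\qquad (X^\top GX)_{aa}/q_2=D_2\gamma/q_2+O(\kappa).
\end{equation}
Since $\epsilon(\varrho-\varrho_0)=O(\kappa)$, it follows that $(\sA,\sB,\sC)=(g,\epsilon\varrho,g+(r-s)\varrho)+O(\kappa)$. The starred variables satisfy the same estimate, because $|\nabla g|\lesssim\epsilon/n$. Moreover, \eqref{condB}, (Q2) and \eqref{mom} give $\EQ[\sB\mid X]/\epsilon=\varrho+O(\kappa)$. By \eqref{basic},
\[
\EQ[\sB-\sB^*\mid X]/(2\epsilon)=P(g)+O(\kappa).
\]
Multiply by $\overline{P(g)}$ and take expectations. The left side becomes $-\EQ[\dot\sB\,\nabla\overline{P(g)}]/(2\epsilon)=O(1/n)$. Hence $\|P(g)\|_2\lesssim\kappa$. Then \eqref{stab}, \eqref{diag} and \eqref{entries} give $\|\Delta\|_2\lesssim\kappa$.

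If $d_1\ge Q^{C_0}$ for a large absolute constant $C_0$, the term $\epsilon\|\Delta\|_2$ can be absorbed, and we are done. Otherwise apply Lemma \ref{small} with $\zeta^2=\theta$ and $T\le Q^C$. We have
\[
G_{ii}=\sigma\cG_{ii}/\zeta+O(1/n),\qquad (GX)_{ia}=\sigma\cG_{ia}+O(1/n),\qquad q_l=d_l-1+O(1/n).
\]
With $q_l$ in place of $d_l-1$, the solution of \eqref{tree} satisfies $\xi_1\xi_2=st$ and $\zeta\xi_2=-(1+rt)$. Thus $G_{ii}$, $(GX)_{ia}$ and $(X^\top GX)_{aa}=\sum_{l\in a}(GX)_{la}$ are within $O(n^{-1/2})$ of $g_0$, $\gamma_0$ and $D_2\gamma_0$. We conclude by \eqref{entries} and \eqref{ward}.
\end{proof}

\section{The loop equation}\label{sec:loop}

Let $L=L(z)=(n-1)(g-g_0)$, and let $F$ be a function of $X$ with $|F|\le1$. Expand \eqref{basic} around $(\sA_0,\sB_0,\sC_0)$, multiply by $F/(2\epsilon)$, and apply the involution to the starred linear terms. With
\[
\Lambda=(\epsilon^{-1}-2\sB_0)\dot\sB+\sC_0\dot\sA+\sA_0\dot\sC,
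\]
we obtain the exact identity
\begin{equation}\label{loop}
\EQ[F\Lambda]=-\EQ\big[F(\dot\sA^*\dot\sC-\dot\sB^*\dot\sB)\big]
-\EQ\Big[\nabla F\Big(\frac{\dot\sB}{2\epsilon}-\sB_0\dot\sB+\sC_0\dot\sA\Big)\Big].
\end{equation}

\subsection{Linear terms}

\begin{lemma}\label{linear}
$n\EQ[F\Lambda]=P'(g_0)\E[FL]+(3+1/q_2)\,t^2\,\E F+O(\delta)$.
\end{lemma}

We will use the Helffer--Sj\"ostrand formula in the following form. A real $f\in C^K$ supported in $[-4,4]$ can be written as
\begin{equation}\label{HS}
f(x)=\int\frac{d\nu(z)}{x-z},\qquad \int Q^{K-1}d|\nu|\le C\|f\|_{C^K},
\end{equation}
where the complex measure $\nu$ is carried by $\{|z|\le5\}\setminus\mathbb R$ and is symmetric under conjugation. We fix $K$ so that $K-2$ exceeds every exponent of $Q$ that is integrated against $\nu$ below. These exponents do not depend on $K$.

\begin{proof}[Proof of Lemma \ref{linear}]
First, $\langle H^2\rangle=1+O(\delta)$ in $L^1$. Indeed, take a smooth compactly supported minorant of $(x+r-s)^2$ that agrees with it on $[-2,2]$. Its $\mu$-integral is $1+rs$. So Proposition \ref{conc} and \eqref{HS} bound $\langle H^2\rangle$ from below by $1$, up to $Cn^{-1/2}$ in $L^1$. Lemma \ref{codeg} bounds its mean from above.

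Since $H$ and $\mathring X^\top\mathring X$ have constant diagonals and zero row sums, every symmetric $A$ with $A\mathbf 1=0$ satisfies
\begin{gather*}
\avg_{i\ne j}A_{uu}=\langle A\rangle,\qquad \avg_{i\ne j}\dot h_1A_{uu}=\frac\sigma n\langle HA\rangle,
\end{gather*}
and likewise
\[
\avg_{a\ne b}(X^\top GX)_{vv}=D_2\gamma,\qquad
\avg_{a\ne b}\dot h_2(X^\top GX)_{vv}=\frac{D_2}m\big(\sigma+(\theta-D_2)\gamma\big).
\]
Let $[U]$ be the sum of $U$ over the switchings of $X$, divided by the expected number of switchings. Then $\EQ[FU]=\E(F[U])$. Write $\simeq$ for equality up to $O(\delta/n)$ in $L^1$. By \eqref{mom} and Proposition \ref{conc}, $\E h_l^2=D_l^2(1+O(1/n))$ and $\avg H_{uu}^2\dot\sA\simeq0$. Using $h_1=D_1+\sigma H_{uu}$ and \eqref{condB}, we get
\begin{align*}
[\dot\sA]&\simeq D_1^{-2}\avg h_1^2\dot\sA\simeq g-g_0+\frac{2rtg_0}n,\\
[\dot\sB]/\epsilon&\simeq D_1^{-2}\avg\Big(q_1h_1\big((GH)_{uu}-H_{uu}\sA\big)-\varrho_0h_1^2\Big)\\
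&\simeq\varrho-\varrho_0+\frac{(-1+r(z+r))\varrho_0-rg_0-r^2\varrho_0}n
=\varrho-\varrho_0-\frac{t(1-rt)g_0}n .
\end{align*}

Next let $\sD=(X^\top GX)_{vv}/q_2=\sC+2\sB/\sqrt{q_2}+\sA/q_2$ and $\dot\sD=\sD-D_2\gamma_0/q_2$. Write
\[
h_2^2=D_2^2+(2D_2-1)\dot h_2+\dot h_2(\dot h_2+1).
\]
By Lemma \ref{codeg}, the last term has $L^2$ norm at most $CD_2^2/n$, so it contributes $O(n^{-3/2})$ to $[\dot\sD]$. Since $\sigma+(\theta-D_2)\gamma_0=q_1\gamma_0(1+rt)$ and $\gamma_0=-t+O(s)$,
\[
[\dot\sD]\simeq\frac{D_2}{q_2}(\gamma-\gamma_0)-\frac{(2+1/q_2)\,t(1+rt)}n .
\]
Subtracting $2[\dot\sB]/\sqrt{q_2}+[\dot\sA]/q_2$ gives
\[
[\dot\sC]\simeq g-g_0+(r-s)(\varrho-\varrho_0)-\frac{(2+1/q_2)\,t(1+rt)}n .
\]
The random terms of $[\Lambda]$ add up to $P'(g_0)(g-g_0)$. As $\sC_0=-t+O(s)$, the constant terms add up to $-(3+1/q_2)\,t(1+rt)g_0/n\simeq(3+1/q_2)t^2/n$.
\end{proof}

\begin{prop}\label{tight}
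Under \eqref{range}, $\E|L|\lesssim1$. Moreover,
\begin{equation}\label{grad}
|\nabla L|\lesssim\epsilon,\qquad \|\nabla L\|_2\lesssim\epsilon n^{-1/2},\qquad
\|\nabla L-4\epsilon\,\partial_z\dot\sB\|_2\lesssim\epsilon^2n^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
The first bound in \eqref{grad} holds because $H'-H$ has trace norm at most $C\epsilon$. The ratio of the characteristic polynomials after and before the switching is
\[
\mathcal J=(1-2\epsilon\sB)^2-4\epsilon^2\sA\sC=1-4\epsilon\dot\sB+O(\epsilon^2|\Delta|).
\]
We have $1/\mathcal J=\mathcal J^*=1+O(\epsilon)$ and $\nabla L=-\partial_z\mathcal J/\mathcal J$. Cauchy's formula and Proposition \ref{conc} give the other two bounds.

Now take $F=\bar L/\max(1,|L|)$, so that $|\nabla F|\le|\nabla L|$. The right side of \eqref{loop} is $O(1/n)$. Lemma \ref{linear} and \eqref{factor} give $\E|L|\le1+\E[FL]\lesssim1$.
\end{proof}

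\subsection{Quadratic terms}
A tilde denotes evaluation at a second parameter $\tilde z$, and $Q$ is now the larger of the two values. Put $V(z,\tilde z)=\sum_{k\ge2}(t\tilde t)^k$.

\begin{lemma}\label{quad}
If $|F|\le1$ and $|\nabla F|\le\epsilon$, then
\[
n\EQ[F\dot\sB(z)\dot\sB(\tilde z)]=V(z,\tilde z)\,\E F+O(\delta).
\]
If also $|F(g-g_0)|\lesssim\delta n^{-1/2}$, then $n\EQ[F\dot\sA\dot\sC]=O(\delta)$.
\end{lemma}

\begin{proof}
Call a variable \emph{negligible} if its $L^2$ norm is $O(\delta n^{-1/2})$. Its product with an entry of $\Delta$ can be discarded. Let $\vartheta=\|W\|/N\le(1+\|H\|_{\rm HS})/n$. By \eqref{mom} and H\"older's inequality,
\begin{equation}\label{holder}
\E(\vartheta+|H_{ij}|+H_{ij}^2)|U|\lesssim\delta^2/n\qquad\text{if } U=O(1)\text{ and }\E|U|\lesssim1/n .
\end{equation}

(a) \emph{Averages over the columns.} Given $X,i,j$, the columns $a,b$ are independent. Let $\bar\alpha,\bar\beta$ be the conditional means of $\alpha,\beta$. With $\omega$ as in Lemma \ref{codeg}, we have $h_1\sqrt{q_2}\,\bar\alpha=XX^\top e_i-\omega-h_1e_i$. Thus
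\begin{equation}\label{abar}
\frac{h_1}{q_1}\Pi\bar\alpha=\epsilon He_i-\rho_i,\qquad \rho_i=\frac{\Pi(\omega+\dot h_1e_i)}{q_1\sqrt{q_2}},
\end{equation}
and similarly for $\bar\beta$ and $j$. We claim that the conditional means of $\Delta_{\alpha\beta}$ and of $\Delta_{i\alpha}-\Delta_{j\alpha}$ are negligible. By \eqref{mom}, the event $h_1<D_1/2$ has probability $O(\delta^8/n)$. So we may multiply by powers of $h_1/q_1$.

For the first mean, \eqref{abar} gives
\[
\frac{h_1^2}{q_1^2}G_{\bar\alpha\bar\beta}=\epsilon\frac{h_1}{q_1}\big((GH)_{\bar\alpha j}+(GH)_{i\bar\beta}\big)-\epsilon^2(HGH)_{ij}+G_{\rho_i\rho_j}.
\]
The terms containing $\epsilon$ are negligible, by $GH=\Pi+(z+r-s)G$, \eqref{ward} and \eqref{mom}. So is the last term, since Lemma \ref{codeg} gives $\E|\rho_i|^4\le C\delta^8/n$.

By \eqref{abar}, $h_1/q_1$ times the second mean equals
\[
-\frac{(e_i-e_j)^\top G\omega}{q_1\sqrt{q_2}}+O\big(\epsilon(|\Delta_{ii}|+|\Delta_{ij}|+|H_{ij}|)\big).
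\]
Let $\gamma_i=(GW)_{ii}/d_1$, the average of $(GX)_{ia}$ over $a\ni i$. Put $R_{ia}=X_{ia}((GX)_{ia}-\gamma_i)/\sqrt{q_2}$. The rows of $R$ sum to zero, so
\[
e_i^\top G\omega=c_{ij}\gamma_i+\sqrt{q_2}\,(R\mathring X^\top)_{ij}.
\]
By \eqref{entries}, $U=\|R\|_{\rm HS}^2/N$ satisfies the hypotheses of \eqref{holder}. Also $\gamma_i-\gamma_j=\theta(\Delta_{ii}-\Delta_{jj})/d_1$. Therefore
\[
\avg_{i\ne j}\frac{|(R\mathring X^\top)_{ij}|^2}{q_1^2}\le C\vartheta U,\qquad
\frac{c_{ij}|\gamma_i-\gamma_j|}{q_1\sqrt{q_2}}\lesssim(n^{-1/2}+|H_{ij}|)\,|\Delta_{ii}-\Delta_{jj}| ,
\]
and \eqref{holder} proves the claim.

(b) \emph{Symmetries.} Consider the expectation of $F$ times a product of two entries of $\Delta$, and write $\simeq$ for equality up to $O(\delta/n)$. Exchanging $(i,\alpha)$ with $(j,\beta)$ does not change this expectation. Exchanging only $i$ and $j$ changes it by $O(\epsilon/n)$, by the involution and \eqref{Delta}. If $b$ does not occur, then (Q2) and \eqref{holder} allow us to replace $\EQ$ by the uniform expectation $\EQ_0$ over $(X,i,j,a)$.

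(c) \emph{The term $\dot\sA\dot\sC$.} By (a) and (b),
\[
\EQ[F\dot\sA\dot\sC]\simeq\EQ_0[F(\Delta_{jj}-\Delta_{ij})\Delta_{\alpha\alpha}].
\]
With $y=(G_{ll}-g_0)_{l\le n}$, the average of $\Delta_{jj}-\Delta_{ij}$ over $j\notin a$ is
\[
\frac{n-1}ng-g_0+\frac{(GX)_{ia}-(\mathring X^\top y)_a}{n-d_2}.
\]
We have $\avg_a|(\mathring X^\top y)_a|^2/n^2\le\vartheta|y|^2/n$. By \eqref{holder}, \eqref{entries} and the hypothesis on $F$, this average times $F$ is negligible.

(d) \emph{The term $\dot\sB\dot\sB$.} Let $\Theta_{xy}=\Delta_{xy}+\gamma_0(d_2-1)/(n\sqrt{q_2})$. The added constant is $O(n^{-1/2})$, so (b) applies to $\Theta$. Since $2\dot\sB=\Theta_{i\alpha}-\Theta_{j\alpha}-\Theta_{i\beta}+\Theta_{j\beta}$, (b) and then (a) give
\begin{equation}\label{BB}
\EQ[F\dot\sB(z)\dot\sB(\tilde z)]\simeq-2\EQ[F\Theta_{j\alpha}\dot\sB(\tilde z)]
\simeq\EQ_0[F\Theta_{j\alpha}(\tilde\Theta_{j\alpha}-\tilde\Theta_{i\alpha})].
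\end{equation}
Let $\psi=(G-\gamma_0\Pi)\alpha$ and $\alpha_l=(x_a-e_l)/\sqrt{q_2}$. By \eqref{entries}, for $j\notin a$ and $l\in a\setminus\{i\}$,
\[
\psi_j=\Theta_{j\alpha},\qquad \psi_i=\Theta_{i\alpha}+\sB_0,\qquad
\psi_l=\Theta_{l\alpha_l}+\frac{\Delta_{ll}-G_{li}}{\sqrt{q_2}} .
\]
We have $|\Pi\alpha|^2=1+O(1/n)$, and both $G_{\alpha\alpha}$ and $\gamma_0$ equal $-t+O(\delta)$ in $L^2$. So $\alpha^\top\psi=O(\delta)$ in $L^2$. As $\psi\perp\mathbf 1$, the average of $\Theta_{j\alpha}$ over $j\notin a$ is $-(\sqrt{q_2}\,\alpha^\top\psi+\psi_i)/(n-d_2)$, which is negligible. Thus \eqref{BB} is $\simeq\EQ_0[F\Theta_{j\alpha}\tilde\Theta_{j\alpha}]$, and by (b) it is also $\simeq\EQ_0[F\Theta_{i\alpha}\tilde\Theta_{i\alpha}]$.

Since $c_{il}\le pd_1+\sigma|H_{il}|$,
\[
\EQ_0\sum_{l\in a\setminus\{i\}}\frac{|G_{li}|^2}{q_2}=\frac1{Nq_2}\E\sum_{i\ne l}c_{il}|G_{il}|^2\lesssim\frac1n+s .
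\]
Summing over the coordinates of $\psi$, we find that $n$ times \eqref{BB} equals $\EQ_0[F\psi^\top\tilde\psi]+O(\delta)$. Finally $G\tilde G=(G-\tilde G)/(z-\tilde z)$. Using Cauchy's formula when $z$ is close to $\tilde z$, we get in $L^1$
\[
\psi^\top\tilde\psi=\frac{\tilde t-t}{z-\tilde z}-t\tilde t+O(\delta)=V(z,\tilde z)+O(\delta).\qedhere
\]
\end{proof}

\section{Eigenvalue fluctuations}\label{sec:fl}

For $f$ as in \eqref{HS}, we have
\begin{equation}\label{coef}
L_f=\int L\,d\nu,\qquad a_k=-\int\frac{t^k}{1/t-t}\,d\nu .
\end{equation}
With $w_j=2j\sum_{l\ge1}a_{jl}s^{jl}$, the definition \eqref{Yf} gives
\begin{equation}\label{levy}
\log\E e^{\ii Y_f}=\ii\E Y_f+\sum_{j\ge2}\frac{\sigma^{2j}}{2j}\big(e^{\ii w_j}-1-\ii w_j\big).
\end{equation}
Let $A=\max_{k\ge2}|a_k|$. Then $w_j=2js^j(a_j+O(As^j))$. The coefficient of $a_2$ in $\E Y_f$ is $3+1/q_1+1/q_2$. For $k\ge3$, the coefficient of $a_k$ is $\mathbf 1_{k\text{ even}}+O(ks^{k/3})$. Hence, with absolute constants,
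\begin{equation}\label{YG}
\begin{gathered}
\log\E e^{\ii Y_f}=\ii\mathfrak m(f)-\tfrac12\mathfrak v(f)+O\big((A+A^3)\epsilon\big),\\
\Var Y_f=\mathfrak v(f)+O(A^2s^2),\qquad (\E Y_f^2)^{1/2}\le C\sum_kk|a_k| .
\end{gathered}
\end{equation}

\subsection{Poisson fluctuations with fixed degrees}
For a function $\varphi$ of the unscaled eigenvalue, let $L[\varphi]=L_f$ with $f(x)=\varphi(q_1+q_2+\sigma x)$. Let $\bar Y[\varphi]$ be the corresponding variable \eqref{Yf}, with $q_l$ replaced by $d_l-1$ everywhere.

\begin{prop}\label{fixed}
For fixed $d_1,d_2$ and smooth $\varphi$, $L[\varphi]$ converges in law to $\bar Y[\varphi]$.
\end{prop}

\begin{proof}
The spectrum lies in a fixed interval. By Proposition \ref{tight} and the analogue of \eqref{HS} on a larger interval, $\E|L[\varphi]|\le C(d_1)\|\varphi\|_{C^K}$ there. The same bound holds for $\bar Y$. So it suffices to treat polynomials.

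In this proof, $q_l$, $\sigma$ and $s$ have their limiting values. Take $\varphi(\theta)=\Phi_k((\theta-q_1-q_2)/\sigma)$ with $k\ge1$; all convergences below are joint in $k$. Let $\mathcal M(n,m,N)$ be $n$ times the integral of $\varphi$ against the unscaled tree law with degrees $N/n$ and $N/m$. The centering in $L[\varphi]$ is exactly $\mathcal M(n-1,m-1,N-d_1d_2)$.

Hashimoto's formula \cite{Ha} for the non-backtracking matrix $B$ states that
\[
\det(I-uB)=(1-u^2)^{N-n-m}(1+q_2u^2)^{m-n}\prod_{i=1}^n\big(1-(\theta_i-q_1-q_2)u^2+\sigma^2u^4\big).
\]
Taking logarithms shows that $\sum_{i\ge1}\varphi(\theta_i)-\frac12s^k\tr B^{2k}$ is a deterministic constant times $n$. A closed non-backtracking walk that does not wind around one cycle spans a subgraph with more edges than vertices. So Proposition \ref{cycles} shows that $\frac12\tr B^{2k}$ converges in law to $\sum_{j\mid k,\,j\ge2}2jZ_j$. Since $L[\varphi]$ is tight, the deterministic term is $\mathcal M(n,m,N)$. Also $\varphi(\theta_1)=\sigma^k+s^k$.

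The function $\mathcal M$ is homogeneous of degree one. So the difference of the two centerings tends to its derivative in the direction $(1,1,d_1d_2)$. To compute this, use the generating function
\[
\log(\zeta^2-\theta)=\log\frac\sigma t-\sum_{k\ge1}\frac{t^k}k\,\Phi_k\Big(\frac{\theta-q_1-q_2}\sigma\Big),\qquad \zeta^2=q_1+q_2+\sigma\Big(t+\frac1t\Big),
\]
with $\zeta$ large and real. For this test function, $\mathcal M$ is the Bethe free energy
\[
n\log\Big(\zeta+\frac Nn\xi_2\Big)+m\log\Big(\zeta+\frac Nm\xi_1\Big)-N\log(1-\xi_1\xi_2)-(m-n)\log\zeta .
\]
Indeed, by \eqref{tree} this expression is stationary in $\xi_1,\xi_2$, has $\zeta$-derivative $-2n\cG^\TT_{ii}$, and is $2n\log\zeta+o(1)$ at infinity. By stationarity and $\xi_1\xi_2=st$, the directional derivative is
\[
-\log(st)+(2-d_1d_2)\log(1-st)-(2d_1d_2-d_1-d_2)\frac{st}{1-st}.
\]
For $\Phi_k$ it is therefore $s^k\big(2-d_1d_2+k(2d_1d_2-d_1-d_2)\big)$. Adding the three contributions gives the coefficient of $a_k$ in \eqref{Yf} for $k\ge2$, and zero for $k=1$.
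\end{proof}

\subsection{A polynomial rate for small degrees}

\begin{prop}\label{rate}
Let $f(x)=\int(x-z)^{-1}d\nu(z)$ be real. Suppose that $d_1$, the total mass of $|\nu|$, and the values of $Q$ on the support of $\nu$ are at most $T$. Then
\[
|\E e^{\ii L_f}-\E e^{\ii Y_f}|\le T^Ce^{\Var Y_f}n^{-1/20}.
\]
\end{prop}

\begin{proof}
We use the notation of Section \ref{sec:small}, and again hide factors $T^C$. We may assume that $n$ exceeds a large power of $T$. Write $L_f=L[\varphi]$. From now on, keep $d_1,d_2,\varphi$ fixed and allow $n$ to increase. A \emph{constant} is a quantity of size $O(1)$ that depends on neither $n$ nor $X$.

Let $\ell(\zeta)=\tr(XX^\top-\zeta^2)^{-1}-n\cG^\TT_{ii}/\zeta$. Then
\[
L[\varphi]=S+b_n,\qquad S=\Re\int\ell\,d\nu_1,
\]
where $\nu_1$ has mass $O(1)$ and is carried by $\{|\zeta|+1/\Im\zeta\le T^C,\ \Im\zeta>0\}$. Taylor expansion of $\mathcal M$ shows that $b_n=b_\infty+O(1/n)$, with $b_\infty$ constant. Similarly $\ell=L/\sigma+O(1)$, so $\E|\ell|\lesssim1$ by Proposition \ref{tight}.

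Choose compact neighborhoods $\mathcal K\subset\mathcal K'$ of the support of $\nu_1$ in the upper half-plane, with margins $T^{-C}$. Let $|\cdot|$ denote the supremum norm on $\mathcal K$. The mean value inequality on $\mathcal K'$ shows that Lemma \ref{small} and $\E|\ell|\lesssim1$ hold in this norm. Put $R_e=\cG_e-\cG_e^\TT$, and let $U_{ee'}$ be the block of $\cG$ between edges $e$ and $e'$. In the same way, $\sum_{e'}|U_{ee'}|^2\lesssim1$.

(a) \emph{The statistic as a sum over edges.} The identity $(\mathcal A-\zeta)\cG=I$ gives
\begin{equation}\label{sumR}
\sum_eR_e=\zeta\ell\begin{pmatrix}d_1&\zeta\\\zeta&d_2\end{pmatrix}.
\end{equation}
Let $k(R)$ be the off-diagonal entry of $(\cG_e^\TT)^{-1}R(\cG_e^\TT)^{-1}$. By \eqref{tree} and \eqref{sumR},
\[
\sum_ek(R_e)=\pi\ell,\qquad \pi=\zeta\,\frac{1-\xi_1\xi_2}{\xi_1\xi_2}\big(\zeta+(d_1-1)\xi_2+(d_2-1)\xi_1\big).
\]
Here $1/\pi=O(1)$. Thus $S=\sum_e\mathsf k(R_e)$, where $\mathsf k(R)=\Re\int k(R)\pi^{-1}d\nu_1$. The reason for this choice is the following identity. If $(\cG_e^\TT+R)^{-1}=(\cG_e^\TT)^{-1}+\operatorname{diag}(y_1,y_2)$, then
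\begin{equation}\label{vanish}
k(R)=y_1y_2(\cG_e^\TT+R)_{12}.
\end{equation}

(b) \emph{The effect of one switching.} Switch $e=ia$ with $e'=jb$. The $4\times4$ block $\Gamma$ of $\cG$ on these vertices is determined by $(R,R',U)=(R_e,R_{e'},U_{ee'})$. It becomes $(\Gamma^{-1}+V_0)^{-1}$, where $V_0$ is a fixed real symmetric matrix. The trace of $\cG$ changes by $-\partial_\zeta\log\det(I+V_0\Gamma)$. By Cauchy's formula, $\nabla S$ is thus the real part of an integral of $\log\det(I+V_0\Gamma)$ against a measure of mass $O(1)$ on $\mathcal K$.

For $\tau\in[0,1]$, it follows that
\[
\mathsf k\big(R_{ib}(X')\big)\,e^{\ii\tau\nabla S}=\Xi(R,R',U)
\]
for a functional $\Xi$ that does not depend on $n$. It is defined on the convex set where $\Im\Gamma\ge T^{-C}$ and $|\Gamma|\le T^C$, and its first three real derivatives are $O(1)$ there. For large $C$, the origin and all actual triples $(R,R',U)$ and $(R,R',0)$ lie in this set, at distance at least $T^{-C}$ from its boundary.

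Suppose that $U=0$ and that $R$ or $R'$ vanishes. Taking the Schur complement on $\{i,b\}$ puts the new edge in the situation of \eqref{vanish}, with $y_1y_2=0$. Hence $\Xi(R,0,0)=\Xi(0,R',0)=0$. With $\rho=|R|+|R'|$, we deduce
\begin{equation}\label{taylor}
\begin{aligned}
\Xi={}&\Xi_1(U)+\Xi_2(U,U)+\Xi_3(U)+\Xi_4\big((R,R'),U\big)+\Xi_5(R,R')\\
&+O\big(|U|^2\rho+|U|\rho^2+|R||R'|\rho\big).
\end{aligned}
\end{equation}
Here $\Xi_1$ is linear and $\Xi_2,\Xi_4,\Xi_5$ are bilinear. The term $\Xi_3$ is the third-order remainder of $\Xi(0,0,U)$, extended to all $U$ by radial retraction onto its domain. It satisfies
\begin{equation}\label{cubic}
\Xi_3(0)=0,\qquad |\Xi_3(U)-\Xi_3(U')|\lesssim|U-U'|(|U|+|U'|)^2 .
\end{equation}
For $\rho\le T^{-C}$, \eqref{taylor} is Taylor's formula for mixed differences. For larger $\rho$, it holds because every term is $O(|U|+|R||R'|)$.

(c) \emph{The switching identity.} Let $\mathcal N=\int_{\mathcal K'}\sum_e\|R_e(\zeta)\|^2d^2\zeta$. Then $\sum_e|R_e|^2\lesssim\mathcal N$ and $\E\mathcal N\lesssim1$. The matrix $\cG'-\cG$ has bounded rank and norm $O(1)$, so the sum of the norms of its edge blocks is $O(1)$. Therefore $|\nabla\mathcal N|\lesssim1$.

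Fix a Lipschitz function $\chi_0:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\chi=\chi_0(\mathcal N/\sqrt n)$ and $F=\chi e^{\ii\tau S}$. Then $\mathbb P(\chi\ne1)\lesssim n^{-1/2}$ and $|\nabla\chi|\lesssim n^{-1/2}$, so $\|\nabla\chi\|_2\lesssim n^{-3/4}$. Each edge can be switched with all but $O(1)$ edges. Invariance under switching gives
\begin{equation}\label{stein}
\E[SF]=\E\Big[F\avg_e\sum_{e'\text{ switchable}}\Xi(R_e,R_{e'},U_{ee'})\Big]+O(n^{-1/4}).
\end{equation}
The error includes $O(N\|\mathsf k(R_e)\|_2\|\nabla\chi\|_2)$, the cost of replacing $\chi(X')$ by $\chi(X)$.

We claim that on $\{\chi\ne0\}$ the average in \eqref{stein} is a constant $c(\tau)$, up to $O(n^{-1/20})$ in $L^1$. On this event $\avg|R_e|\lesssim n^{-1/4}$. The remainder in \eqref{taylor} contributes
\[
O\big(\avg|R_e|+\mathcal Nn^{-1/2}+\mathcal N\avg|R_e|\big),
\]
which is $O(n^{-1/4})$ in $L^1$.

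For $\Xi_3$, use the tree ball of radius $k_n$ from the proof of Lemma \ref{small}. By that lemma, \eqref{cubic} and square summability, $\sum_{e'}\Xi_3(U_{ee'})$ is within $O(n^{-1/20})$ of the same sum on the infinite tree. The same lemma shows that the $O(1)$ nonswitchable edges contribute a constant to the linear and bilinear terms, up to this error. We may therefore sum those terms over all $e'$.

The sum $\sum_{e'}U_{ee'}$ is constant, because $\mathcal A$ preserves the span of the indicators of the two vertex classes. So $\Xi_1$ gives a constant and $\Xi_4$ gives $O(\avg|R_e|)$. By \eqref{sumR}, $\Xi_5$ gives $O(|\ell|\avg|R_e|)$.

Finally, $\Xi_2(U,U)$ is an integral of products of two entries of $U$ or $\bar U$, against a measure of mass $O(1)$. Let $\Sigma$ be the diagonal sign matrix of the bipartition, so that $\cG(\zeta)\Sigma=-\Sigma\cG(-\zeta)$. Summing such a product over $e'$ gives a combination of entries of $\cG(\pm\zeta)\cG(\zeta')$ and $\cG(\pm\zeta)$ on $e$. By the resolvent identity, Cauchy's formula and Lemma \ref{small}, these are constants up to $O(n^{-1/2})$. The claim follows.

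(d) \emph{Conclusion.} The function $\phi_n(\tau)=\E\chi e^{\ii\tau S}$ satisfies
\[
\phi_n'=\ii c(\tau)\phi_n+O(n^{-1/20}),\qquad \phi_n(0)=1+O(n^{-1/2}).
\]
Since $c(\tau)$ does not depend on $n$, Proposition \ref{fixed} identifies
\[
\phi_\infty(\tau):=\exp\Big(\ii\int_0^\tau c\Big)=\E e^{\ii\tau(\bar Y[\varphi]-b_\infty)}.
\]
By \eqref{levy}, $e^{-\Var\bar Y[\varphi]/2}\le|\phi_\infty|\le1$. Integrating $(\phi_n/\phi_\infty)'$ proves the proposition with $\bar Y[\varphi]$ in place of $Y_f$.

By \eqref{coef}, the $a_k$ and their derivatives in $q_1,q_2$ are $O(k(1-T^{-C})^k)$. So replacing $d_l-1$ by $q_l$ changes \eqref{levy} and the variance by $O(1/n)$.
\end{proof}

\subsection{Gaussian fluctuations with growing degrees}

\begin{prop}\label{gauss}
For real $f\in C^K$ supported in $[-4,4]$,
\[
\big|\E e^{\ii L_f}-e^{\ii\mathfrak m(f)-\mathfrak v(f)/2}\big|\le C(1+\|f\|_{C^K})^C\delta .
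\]
\end{prop}

\begin{proof}
We hide powers of $Q$ and of $1+\|f\|_{C^K}$. Let $\mathcal N=\int_{|z|\le10}|L(z)|\,|\Im z|^{C_1}d^2z$, with $C_1$ large, and put $\chi=\chi_0(\delta\mathcal N)$. By Proposition \ref{tight},
\[
\mathbb P(\chi\ne1)\le C\delta,\qquad |\nabla\chi|\le C\epsilon,\qquad \|\nabla\chi\|_2\le C\delta\epsilon n^{-1/2}.
\]
For $|z|\le5$ and $\chi\ne0$, the mean value inequality gives $|g-g_0|\lesssim\mathcal N/n\lesssim\delta n^{-1/2}$.

Take $F=\chi e^{\ii\tau L_f}$ with $\tau\in[0,1]$. By \eqref{grad}, $|\nabla F|\lesssim\epsilon$, so Lemma \ref{quad} applies after rescaling $F$. Also, in $L^2$,
\[
\nabla F=4\ii\tau\epsilon F\int\partial_{\tilde z}\dot\sB(\tilde z)\,d\nu(\tilde z)+O(\delta\epsilon n^{-1/2}).
\]
By \eqref{Delta}, $\dot\sA^*-\dot\sA$ and $\dot\sB^*+\dot\sB$ are $O(\epsilon n^{-1/2})$ in $L^2$. Insert these estimates and Lemmas \ref{linear} and \ref{quad} into \eqref{loop}, using Cauchy's formula to differentiate in $\tilde z$. This gives
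\[
\Big(\frac1t-t\Big)\E[FL]=-\Big(\Big(3+\frac1{q_2}\Big)t^2+V(z,z)+2\ii\tau\int\partial_{\tilde z}V(z,\tilde z)\,d\nu(\tilde z)\Big)\E F+O(\delta).
\]
By \eqref{coef}, the last integral is $\sum_{k\ge2}ka_kt^k$. Divide by $1/t-t$ and integrate against $\nu$ to get
\[
\E[FL_f]=\big(\mathfrak m(f)+\ii\tau\mathfrak v(f)\big)\E F+O(\delta).
\]
Thus $\phi(\tau)=\E F$ satisfies $\phi'=(\ii\mathfrak m(f)-\tau\mathfrak v(f))\phi+O(\delta)$ and $\phi(0)=1+O(\delta)$. Integration over $[0,1]$ completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
First let $f\in C^K$ be supported in $[-4,4]$, with $\|f\|$ its full $C^K$ norm. Let $c_0>0$ be a small absolute constant. If $d_1\ge n^{c_0}$, apply Proposition \ref{gauss} and \eqref{YG}.

If $d_1<n^{c_0}$, restrict $\nu$ in \eqref{HS} to $\{Q\le n^{c_0}\}$, and call the resulting function $f_0$. By Proposition \ref{tight}, \eqref{coef} and \eqref{YG},
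\[
\E|L_f-L_{f_0}|+\big(\E(Y_f-Y_{f_0})^2\big)^{1/2}\le C\|f\|n^{-c_0}.
\]
We may assume $\Var Y_{f_0}\le\Var Y_f+1$, since otherwise the asserted bound is trivial. Apply Proposition \ref{rate} to $f_0$ with $T=C(1+\|f\|)n^{c_0}$. For small $c_0$, this proves the bound for $f$.

To remove the support condition, take a smooth $0\le\phi\le1$ that is supported in $[-3,3]$ and equals $1$ on $[-2,2]$. Then $Y_\phi=0$, and $-L_\phi$ is at least the number of $i\ge2$ with $|\lambda_i|>3$. Moreover,
\[
\mathbb P(|L_\phi|\ge1)\le\frac12\int_{-2}^2\big(1-\E e^{\ii\tau L_\phi}\big)d\tau\le Cn^{-c}.
\]
So a general $f$ can be replaced by a $C^K$ extension of $f|_{[-3,3]}$ supported in $[-4,4]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limits}]
Apply Theorem \ref{main} to $\tau f$ for each real $\tau$. Part (1) follows from the continuity of \eqref{levy} in $q_1,q_2$, and part (2) follows from \eqref{YG}.

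In (3), the function $f=h((\cdot-E)/\eta)$ has $\|f\|=O(\eta^{-K})$ and $\max_{k\ge0}|a_k|=O(\eta)$. Since $\sum_{k\ge1}a_{2k}=(f(2)+f(-2))/4-a_0/2$, we get $\mathfrak m(f)\to0$. The classical identity
\[
2\sum_{k\ge1}ka_k^2=\frac1{2\pi^2}\iint_{[-2,2]^2}\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\frac{4-xy}{\sqrt{4-x^2}\sqrt{4-y^2}}\,dx\,dy
\]
and a change of variables show that $\mathfrak v(f)$ tends to the stated variance. By \eqref{YG}, $Y_f$ has bounded variance and the claimed limit. The error in Theorem \ref{main} tends to zero if $c'$ is small enough.
\end{proof}

\section{Random regular hypergraphs}\label{sec:hyp}

The columns of $X$ form a $d_1$-regular, $d_2$-uniform hypergraph on $n$ vertices, with adjacency matrix $XX^\top-d_1I$. Conditioning the columns to be distinct gives the uniform simple hypergraph. As in \cite{DZ}, results transfer when this event is likely.

\begin{cor}
Theorem \ref{main} holds for the uniform simple regular hypergraph, with the additional error $m^2/\binom n{d_2}$. Corollary \ref{limits} holds for it whenever $m^2=o\big(\binom n{d_2}\big)$. For fixed $d_2\ge3$, this condition is $d_1=o(n^{d_2/2-1})$.
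\end{cor}

\begin{proof}
Fix two columns $x_a,x_b$, and count the ways to complete the matrix. Replacing two residual row sums $d_1-2,d_1$ by $d_1-1,d_1-1$ cannot decrease this count. Indeed, once the other rows are fixed, it replaces $\binom{2h}{h-1}$ by $\binom{2h}h$. Given $x_a$, the value $x_b=x_a$ is therefore a least likely one, and $\mathbb P(x_a=x_b)\le1/\binom n{d_2}$. A union bound over pairs of columns bounds the total variation distance between the two models by $\binom m2/\binom n{d_2}$.
\end{proof}

\end{document}
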